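\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setlist[enumerate,1]{label=\textbf{(\arabic*)},ref=(\arabic*),leftmargin=*,itemsep=0.5ex,topsep=0.5ex}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\zz}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bx}{\mathbf{x}}
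\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\spn}{span}

\title{\textbf{Steady pluriclosed solitons and BHE manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in every dimension, the compact steady solitons of the pluriclosed flow all come from Bismut--Hermitian--Einstein (BHE) manifolds. A soliton with vanishing real first Chern class is an explicit deformation of a BHE structure on the same manifold. An arbitrary soliton is a quotient of a BHE structure on a canonical $\T^2$-bundle. For generalized K\"ahler--Ricci solitons, the BHE structure can be taken to be generalized K\"ahler BHE. We also prove that every compact non-K\"ahler soliton has, after a finite covering, a Bismut-parallel holomorphic vector field, so that all its Chern numbers vanish. We apply these results to threefolds and answer a question of Brienza.
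\end{abstract}

\tableofcontents

\section{Introduction}

A pluriclosed Hermitian structure is \emph{Bismut--Hermitian--Einstein} (BHE) when its Bismut Ricci form vanishes. Such structures are fixed by the pluriclosed flow. The flow also has compact steady solitons, which move by biholomorphisms. These are the pluriclosed structures $(I,g)$ whose Bismut torsion $H$ satisfies
\begin{equation}\label{eq:soliton}
\Ric-\tfrac14H^2+\nabla^2f=0,\qquad d^*H+\iota_{\grad f}H=0
\end{equation}
for some function $f$ \cite{ST}. We call them simply \emph{solitons}. Every compact BHE manifold is a soliton \cite{GFJS}, and Streets \cite{Str1} found solitons on Hopf surfaces which are not BHE. Solitons on surfaces are studied in \cite{Str1,SU1,ZZ}, and toric ones in \cite{ABSU}.

In higher dimension, the available structure theory concerns the BHE case \cite{ABLS,ALL,ALLR,Str2}. It starts from the vector fields
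\[
V=\tfrac12(\theta^\sharp-\grad f),\qquad K=IV,
\]
where $\theta$ is the Lee form. On a compact BHE manifold both are Bismut-parallel. On any other soliton $K$ is still Killing, but neither field is parallel.

The same distinction appears in generalized K\"ahler geometry, where a metric has two pluriclosed complex structures $I,J$ with opposite torsions. A solution of \eqref{eq:soliton} is then a \emph{generalized K\"ahler--Ricci soliton} (GKRS). It is \emph{GKBHE} if both Bismut Ricci forms vanish. Brienza \cite{Bri} recently developed the theory of compact GKBHE threefolds, organized by an invariant called the horizontal rank.

This paper shows that the classification of compact solitons reduces to that of compact BHE manifolds, and the classification of compact GKRS to that of compact GKBHE manifolds. No symmetry is assumed, and the dimension is arbitrary. Chern classes are taken in real cohomology, and $\nabla^\pm$ denote the metric connections with torsion $\pm H$.

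\medskip\noindent
\textbf{Vanishing first Chern class.} Let $(M,I,g)$ be a compact non-K\"ahler BHE manifold, and let $Z$ be a $\nabla^-$-parallel vector field. The norms of $K$ and $Z$ are constant. Define an automorphism $\Phi_Z$ of $TM$ by
\[
\Phi_Z|_{K^\perp}=\mathrm{Id},\qquad \Phi_ZK=\cosh|Z|\;K+\frac{\sinh|Z|}{|Z|}\,|K|\,Z ,
\]
with $\Phi_0=\mathrm{Id}$.

\begin{thm}[cf.~Section~\ref{sec:c1}]\label{thm:A}\leavevmode
\begin{enumerate}
\item The pair $\bigl(\Phi_ZI\Phi_Z^{-1},\ g(\Phi_Z^{-1}\cdot,\Phi_Z^{-1}\cdot)\bigr)$ is a soliton.
\item Every compact non-K\"ahler soliton with $c_1=0$ arises in this way from a BHE structure on the same smooth manifold. If $b_1=0$, the soliton determines the BHE structure and $Z$ uniquely.
\item Every compact non-K\"ahler GKRS with $c_1(I)=c_1(J)=0$ is joined to a GKBHE structure by a path of GKRS.
\end{enumerate}
\end{thm}

In particular, a compact manifold with $b_2=0$ carries a soliton if and only if it carries a BHE structure. The complex structure does change along the deformation. Brienza asked whether, on a generalized K\"ahler manifold, the vanishing of one Bismut Ricci form implies that of the other \cite[Section~3.3]{Bri}. Our deformations show that it does not, already on $S^3\times S^3$ (Proposition~\ref{prop:question}).

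\medskip\noindent
\textbf{The general case.} A compact soliton can have $c_1\neq0$ (Example~\ref{ex:c1}). It then comes from a BHE manifold of one more complex dimension. Let $P_I\to M$ be the unit circle bundle of the canonical bundle of $I$. The word \emph{reduction} below refers to a quotient by a free action of $\T^2$, generated by differences of $\nabla^+$- and $\nabla^-$-parallel fields of equal length (Definition~\ref{def:reduction}).

\begin{thm}[cf.~Section~\ref{sec:lift}]\label{thm:B}\leavevmode
\begin{enumerate}
\item Every compact non-K\"ahler soliton $(M,I,g)$ is a reduction of a BHE structure on $P_I\times S^1$.
\item Every compact non-K\"ahler GKRS $(M,I,J,g)$ is a reduction of a GKBHE structure on $P_I\times_MP_J$. The torus is generated by the fields $IV_I-V_J$ and $JV_J-V_I$ of this GKBHE structure.
\item Conversely, every reduction of a compact BHE (resp.\ GKBHE) manifold is a soliton (resp.\ a GKRS).
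\end{enumerate}
\end{thm}

\noindent
\textbf{Parallel vector fields.} The basic symmetry theorem for BHE manifolds \cite{GFJS,ABLS} also extends to all solitons. Here the parallel field is not given by a local formula, and we obtain it from index theory.

\begin{thm}[cf.~Section~\ref{sec:parallel}]\label{thm:C}
Let $(M,I,g)$ be a compact non-K\"ahler soliton of complex dimension $n$. Then a finite cover of $M$ carries a nonzero real holomorphic vector field which is parallel for the Bismut connection. Consequently the restricted Bismut holonomy lies in $\mathrm U(n-1)$, and all Chern numbers of $M$ vanish.
\end{thm}

\noindent
\textbf{Dimension three.} Applying Theorem~\ref{thm:C} to both complex structures gives the following.

\begin{thm}[cf.~Section~\ref{sec:three}]\label{thm:D}
Let $(M,I,J,g)$ be a compact non-K\"ahler GKRS threefold.
\begin{enumerate}
\item Either it is joined to a GKBHE structure by a path of GKRS, or its universal cover is isometric to $\R\times N$, where $N$ is a compact $5$-manifold with an effective isometric $\T^3$-action.
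\item If $M$ is simply connected, the first case occurs, with horizontal rank two. Moreover $\T^4$ acts effectively by automorphisms, and $M$ is diffeomorphic to $\#_k(S^2\times S^4)\,\#\,\#_{k+1}(S^3\times S^3)$ for some $k\geq0$.
\end{enumerate}
\end{thm}

\noindent
\textbf{Further remarks.} The transformations we use are known in physics as current--current deformations and gaugings \cite{HS,GK}. Their mathematical setting is the reduction and T-duality of Courant algebroids \cite{BCG,CG}, and their compatibility with the generalized Ricci tensor is known \cite{SV}. T-duals of solitons along $K$ are considered in \cite{Cus}. What we prove is that these transformations always lead to a BHE structure. The reason is a sign: the soliton field lifts locally to a section of $TM\oplus T^*M$ whose square is a \emph{negative} constant (Lemma~\ref{lem:gram}). The formula defining this section is related to the D-term equation of \cite{ACDG}. Proposition~\ref{prop:split} is a geometric form of the familiar fact that a conserved current of a compact conformal field theory splits into chiral parts. The localization argument of Lemma~\ref{lem:index} follows Hattori \cite{Hat}. We do not address the classification of the BHE manifolds themselves.

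\section{Conventions, notation and standard definitions}

Manifolds are connected, $(M^{2n},I,g)$ is pluriclosed, and $\{e_a\}$ is a local orthonormal frame.

\begin{itemize}
\item We set $\omega=g(I\cdot,\cdot)$ and $H=d\omega(I\cdot,I\cdot,I\cdot)$, so that $dH=0$. The inner product of forms is $(\cdot,\cdot)$, with $(\omega,\omega)=n$, whereas $|H|^2=\sum H_{abc}^2$.

\item The Lee form satisfies \cite{IP}
\begin{equation}\label{eq:lee}
\theta(IX)=\tfrac12\sum H(X,e_a,Ie_a),\qquad |\theta|^2+d^*\theta=\tfrac16|H|^2 .
\end{equation}

\item The Levi-Civita connection is $\nabla$, and $g(\nabla^\pm_XY,Z)=g(\nabla_XY,Z)\pm\frac12H(X,Y,Z)$. The Bismut connection is $\nabla^+$. We have $[X,Y]=\nabla^+_XY-\nabla^-_YX$. Hence, for any $\nabla^+$-parallel tensor $\psi$ and any Killing field $X$,
\begin{equation}\label{eq:lie}
\Lie_X\psi=-(\nabla^-X)\cdot\psi,\qquad 2\nabla^\pm X^\flat=dX^\flat\mp\iota_XH .
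\end{equation}

\item We write $R^\pm(X,Y,Z,U)=g(R^\pm(X,Y)Z,U)$ and $\Ric^+(X,Y)=\sum R^+(e_a,X,Y,e_a)$. The Bismut Ricci form $\rho=\frac12\sum R^+(\cdot,\cdot,Ie_a,e_a)$ represents $2\pi c_1$. The system \eqref{eq:soliton} is equivalent to $\Ric^++\nabla^+df=0$.

\item Since $dH=0$, the following identities hold (see \cite{IP} and \cite[Section~2.1]{Pap}):
\begin{gather}
R^+(X,Y,Z,U)=R^-(Z,U,X,Y),\label{eq:pair}\\
(\nabla^+_XH)(Y,Z,U)=R^+(X,Y,Z,U)+R^+(X,Z,U,Y)+R^+(X,U,Y,Z).\label{eq:bianchi}
\end{gather}

\item Given $f$, we set $\mu=e^{-f}dV_g$ and $d_f^*=d^*+\iota_{\grad f}$. The divergence with respect to $\mu$ is $\dv_\mu$, and all integrals are taken against $\mu$. The fields $V$ and $K$ are defined as in the introduction, for any $f$.

\item In the generalized K\"ahler case, $J$ has Bismut connection $\nabla^-$. Objects attached to $I$ and $J$ then carry a subscript.
\end{itemize}

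\section{Preliminaries and general setting}

\subsection{The soliton vector field}

\begin{lem}\label{lem:nu}
Let $f$ be any function and let $\nu=g(N\cdot,\cdot)$ be a $\nabla^+$-parallel $2$-form. Then
\[
(\nabla^+_Xd_f^*\nu)(Z)=\tfrac12\sum R^+(X,Z,e_a,Ne_a)-(\Ric^++\nabla^+df)(X,NZ).
\]
Moreover $d_f^*\omega=-2K^\flat$, and
\begin{align}
\rho-2\nabla^+K^\flat&=-(\Ric^++\nabla^+df)(\cdot,I\cdot),\label{eq:rhoK}\\
(dY^\flat,\omega)&=-\dv_\mu(IY)-2g(K,Y)\quad\text{for every vector field }Y.\label{eq:trace}
\end{align}
\end{lem}

\begin{proof}
The condition $\nabla^+\nu=0$ reads
\begin{equation}\label{eq:nablanu}
(\nabla_X\nu)(Y,Z)=-\tfrac12H(X,NY,Z)-\tfrac12H(X,Y,NZ).
\end{equation}
Hence $d_f^*\nu(Z)=\frac12\sum H(e_a,Ne_a,Z)-df(NZ)$. Differentiate this and use \eqref{eq:bianchi}. Since $R^+$ commutes with $N$, two of the three curvature terms are equal to $-\frac12\Ric^+(X,NZ)$, and the first formula follows. For $\nu=\omega$, Equation \eqref{eq:lee} gives $d_f^*\omega=-2K^\flat$, whence \eqref{eq:rhoK}. Finally $(dY^\flat,\omega)=(Y^\flat,d_f^*\omega)-\dv_\mu(IY)$.
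\end{proof}

On a compact soliton, a Killing field $X$ preserving $H$ also preserves $f$. Indeed $\nabla^2(Xf)=0$, so $Xf$ is constant, and it vanishes at a critical point of $f$.

\begin{lem}\label{lem:K}
On a compact non-K\"ahler soliton, $K$ preserves $g,I,H,f$, and
\begin{equation}\label{eq:rho}
\rho=2\nabla^+K^\flat=dK^\flat-\iota_KH .
\end{equation}
The function
\begin{equation}\label{eq:lambda}
\lambda:=4|V|^2+4V(f)-2\dv V
\end{equation}
is a positive constant. On a GKRS, $\lambda_I=\lambda_J$, the fields $K_I,K_J$ both preserve $I$ and $J$, and $[K_I,K_J]=0$.
\end{lem}

\begin{proof}
By \eqref{eq:rhoK}, $\nabla^+K$ is skew. So $K$ is Killing, \eqref{eq:rho} holds, and $\iota_KH$ is closed. That $V$ and $K$ are holomorphic is \cite[Proposition~4.1]{SU2}. By \eqref{eq:lee}, $\lambda=\Delta f-|df|^2+\frac16|H|^2$. This function is constant on any solution of \eqref{eq:soliton} (see \cite{GFS}), and its integral is $\frac16\int|H|^2>0$.

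On a GKRS, $\rho_I=2\nabla^+K_I^\flat$ is $J$-invariant by \eqref{eq:pair}. Thus $K_I$ preserves $J$, by \eqref{eq:lie} with the signs exchanged. It therefore preserves $K_J$. The same argument applies to $K_J$.
\end{proof}

Let $\pp_\pm$ be the space of $\nabla^\pm$-parallel vector fields on a compact soliton. By \eqref{eq:lie}, these are the Killing fields with $dX^\flat=\pm\iota_XH$, so they preserve $H$ and $f$. Also by \eqref{eq:lie}:
\begin{itemize}
\item $\pp_-$ preserves $I$ and commutes with $\pp_+$;
\item $X\in\pp_+$ is holomorphic if and only if $\iota_XH$ has type $(1,1)$;
\item the elements of $\pp_+\cap\pp_-$ are Levi-Civita parallel, so $\pp_+\cap\pp_-=0$ if $b_1=0$.
\end{itemize}
Let $\zz_+\subset\pp_+$ be the subalgebra of holomorphic fields. It is $I$-invariant. It is abelian, because for $X\in\zz_+$ the endomorphism $\mathrm{ad}_{IX}=I\,\mathrm{ad}_X$ of $\zz_+$ is both skew and symmetric. On a GKRS, $\zz_-\subset\pp_-$ denotes the subalgebra of $J$-holomorphic fields.

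\begin{prop}\label{prop:split}
Let $(g,H,f)$ solve \eqref{eq:soliton} on a compact manifold. A Killing field $X$ with $\iota_XH$ exact lies in $\pp_++\pp_-$. Moreover, $\pp_+\cap\pp_-\neq0$ if $b_1>0$.
\end{prop}

\begin{proof}
Write $\iota_XH=d\xi$ with $d_f^*\xi=0$, and set $A=\frac12(X+\xi^\sharp)$ and $B=\frac12(X-\xi^\sharp)$. Then $\dv_\mu A=\dv_\mu B=0$, and
\[
g(\nabla^+_YA,Z)+g(\nabla^-_ZB,Y)=\tfrac12(d\xi-\iota_XH)(Y,Z)=0 .
\]
For any two vector fields $A,B$,
\[
\sum(\nabla^+_aA)_b(\nabla^-_bB)_a=\sum(\nabla_aA)_b(\nabla_bB)_a-\tfrac12\bigl(H,d(A^\flat\wedge B^\flat)\bigr)+\tfrac14H^2(A,B).
\]
The first term on the right has integral $\int\bigl(\dv_\mu A\,\dv_\mu B-(\Ric+\nabla^2f)(A,B)\bigr)$. The second has integral zero, since $d_f^*H=0$. Hence \eqref{eq:soliton} gives $\int|\nabla^+A|^2=\int|\nabla^-B|^2=0$. For the last assertion, take $X=0$ and $\xi\neq0$ closed.
\end{proof}

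\subsection{Solitons and the Courant bracket}

Fix a closed $3$-form $H$. On $E=TM\oplus T^*M$, with projection $\pi$ to $TM$, set
\[
\langle X+\xi,Y+\eta\rangle=\tfrac12(\xi(Y)+\eta(X)),\qquad
[X+\xi,Y+\eta]=[X,Y]+\Lie_X\eta-\iota_Yd\xi+\iota_Y\iota_XH .
\]
Recall that $[e,e']+[e',e]=2d\langle e,e'\rangle$, and that $[e,\cdot]$ is a derivation of the pairing. We call $\bx=X+\xi$ a \emph{symmetry} if $d\xi=\iota_XH$. In this case $[\bx,\cdot]=\Lie_X$.

By a \emph{structure} $(C_\pm,\ell,\mu)$ we mean the following data: an orthogonal splitting $E=C_+\oplus C_-$ into a positive and a negative subbundle; an orthogonal complex structure $I$ on $C_+$, with $i$-eigenbundle $\ell$; and a volume form $\mu$. The isomorphism $\pi:C_+\to TM$ turns these into an almost Hermitian structure $(I,g)$ and a function $f$. There is a unique $2$-form $b$ with $C_\pm=\{X+\iota_Xb\pm X^\flat\}$.

The bundle $\ell$ is involutive if and only if $I$ is integrable with Bismut torsion $H+db$ \cite{Gua}. The map $X+\xi\mapsto X+\xi+\iota_Xb$ carries the bracket of $H+db$ to that of $H$, so we may assume $b=0$ in computations. Writing $X_\pm=X\pm X^\flat$, one finds
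\begin{equation}\label{eq:brackets}
\langle[X_-,Y_+],Z_+\rangle=g(\nabla^+_XY,Z),\qquad
\langle[X_+,Y_+],Z_+\rangle=g(\nabla^+_XY,Z)-dX^\flat(Y,Z).
\end{equation}

Assume that $\ell$ is involutive, and let $u_1,\dots,u_n$ be a local unitary frame of $\ell$. The real $1$-form $\A(X)=i\sum g(\nabla^+_X\pi u_j,\pi\bar u_j)$ satisfies $d\A=\rho$. Define the local section
\[
\bk:=K_+-\A,\qquad\text{so that}\quad \pi\bk=K .
\]

\begin{lem}\label{lem:k}
For every local section $e$ of $E$, with component $e^+$ in $C_+$,
\begin{equation}\label{eq:k}
-2\langle\bk,e\rangle=i\sum_j\langle[e,u_j],\bar u_j\rangle+\dv_\mu\pi(Ie^+).
\end{equation}
The structure is a soliton with potential $f$ if and only if $\langle[\bk,e],e'\rangle=0$ for all sections $e$ of $C_-$ and $e'$ of $C_+$.
\end{lem}

\begin{proof}
For $e=Y_-$, both sides of \eqref{eq:k} equal $\A(Y)$, by \eqref{eq:brackets}. For $e=Y_+$, the right side is $\A(Y)+(dY^\flat,\omega)+\dv_\mu(I Y)$. By \eqref{eq:trace} this is $\A(Y)-2g(K,Y)$, which is the left side. Finally,
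\[
\langle[\bk,X_-],Y_+\rangle=-g(\nabla^+_XK,Y)+\tfrac12\rho(X,Y),
\]
and we conclude by \eqref{eq:rhoK}.
\end{proof}

On a soliton, $\bk$ is a symmetry, by \eqref{eq:rho}. On a GKRS, $J$ acts on $C_-$, and the corresponding symmetry is $\bk_J=(K_J)_-+\A_J$.

When a compact torus acts on $M$, every invariant subbundle of $E$ has invariant local frames near each principal orbit, hence on a dense open set. We always compute in such frames. Tensorial identities then extend to $M$ by continuity.

\begin{lem}\label{lem:gram}
On a compact non-K\"ahler soliton, $\langle\bk,\bk\rangle=-\lambda/4$ in any $K$-invariant frame. On a GKRS, in frames invariant under $K_I$ and $K_J$,
\[
\langle\bk_I,\bk_I\rangle=-\tfrac\lambda4,\qquad\langle\bk_J,\bk_J\rangle=\tfrac\lambda4,\qquad\langle\bk_I,\bk_J\rangle=0 .
\]
\end{lem}

\begin{proof}
If a Killing field $X$ preserves the frame, then $\nabla^+_X\pi u_j=\nabla^-_{\pi u_j}X$. Therefore
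\begin{equation}\label{eq:AX}
\A(X)=-(\nabla^-X^\flat,\omega).
\end{equation}
We have $\nabla^-K^\flat=dK^\flat-\nabla^+K^\flat$ and $(\nabla^+K^\flat,\omega)=\frac12\dv V$. By \eqref{eq:trace}, $(dK^\flat,\omega)=\dv V-V(f)-2|V|^2$. Hence
\[
\langle\bk,\bk\rangle=|K|^2-\A(K)=-|V|^2-V(f)+\tfrac12\dv V=-\tfrac\lambda4 .
\]
The computation for $J$ is the same, with the sign of the pairing reversed. Finally, \eqref{eq:AX} and \eqref{eq:rho} give
\[
2\langle\bk_I,\bk_J\rangle=\A_J(K_I)-\A_I(K_J)=\tfrac12(\rho_J,\omega_I)-\tfrac12(\rho_I,\omega_J),
\]
which vanishes by \eqref{eq:pair}.
\end{proof}

\subsection{Decoupling of commuting symmetries}

Let $\Pi$ be a finite-dimensional space of symmetries with $[\Pi,\Pi]=0$. The pairing is constant on $\Pi$. We call $\Pi$ \emph{admissible} if this pairing is nondegenerate and $\pi\Pi$ lies in the Lie algebra of a compact torus acting on $M$. Then $\Pi$ spans a trivial subbundle, and $E=\Pi\oplus\Pi^\perp$. From now on, \emph{invariant} means invariant under $\pi\Pi$.

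\begin{defn}
An invariant structure is \emph{split} by $\Pi$ if
\[
C_\pm=\Pi_\pm\oplus C^0_\pm,\qquad\ell=\Pi_+^{1,0}\oplus\ell^0 ,
\]
where $C^0_\pm$ and $\ell^0$ lie in $\Pi^\perp$ and its complexification, and both the decomposition $\Pi=\Pi_+\oplus\Pi_-$ and the complex structure of $\Pi_+$ are constant. We call $(C^0_\pm,\ell^0,\mu)$ its \emph{transverse part}.
\end{defn}

For example, on a compact soliton take a complex subspace $\fa_+\subset\zz_+$ and an abelian subalgebra $\fa_-\subset\pp_-$. Then
\begin{equation}\label{eq:Pi}
\Pi=\{X_+:X\in\fa_+\}\oplus\{Z_-:Z\in\fa_-\}
\end{equation}
is admissible and splits the structure. On a GKRS, if $\fa_-$ is a $J$-invariant subspace of $\zz_-$, then $\Pi$ splits the structures of both $I$ and $J$.

\begin{prop}\label{prop:decouple}
Consider a structure split by $\Pi$.
\begin{enumerate}
\item $\ell$ is involutive if and only if the invariant sections of $\ell^0$ are closed under the bracket.
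\item In that case, use a frame formed by a basis of $\Pi_+^{1,0}$ and an invariant frame of $\ell^0$. Then $\bk$ is the invariant section of $\Pi^\perp$ determined by \eqref{eq:k}, with $e$ an invariant section of $\Pi^\perp$ and the sum taken over the frame of $\ell^0$.
\item The structure is a soliton if and only if, in addition, $\langle[\bk,e],e'\rangle=0$ for all invariant sections $e$ of $C^0_-$ and $e'$ of $C_+^0$.
\item $\pi\Pi_\pm$ consists of $\nabla^\pm$-parallel fields.
\end{enumerate}
In particular, the soliton condition and the field $K$ depend only on the transverse part.
\end{prop}

\begin{proof}
Let $\bx\in\Pi$, and let $e,e'$ be invariant sections of $\Pi^\perp$. Then $[\bx,e]=0$ and $[e,\bx]=2d\langle e,\bx\rangle=0$. Therefore $\langle[e,e'],\bx\rangle=0$. So the invariant sections of $\Pi^\perp$ form a subalgebra commuting with $\Pi$. Involutivity of an isotropic subbundle is a tensorial condition, and (1) follows.

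Take $e=\bx$ in \eqref{eq:k}. The brackets vanish, and so does the divergence, because $I\bx^+\in\Pi$. Thus $\bk\perp\Pi$. For $e$ invariant in $\Pi^\perp$, the terms with $u_j\in\Pi_+^{1,0}$ vanish. This proves (2). The expression $\langle[\bk,e],e'\rangle$ is tensorial in $e\in C_-$ and $e'\in C_+$, and it vanishes when either argument lies in $\Pi$. This proves (3).

If $\bx\in\Pi_+$ and $e$ is a section of $C_-$, then $[e,\bx]=-[\bx,e]$ is a section of $C_-$. By \eqref{eq:brackets}, $\nabla^+\pi\bx=0$. The case of $\Pi_-$ is symmetric.
\end{proof}

\section{Solitons with vanishing first Chern class}\label{sec:c1}

Extend each $O\in\mathrm O(\Pi)$ by the identity on $\Pi^\perp$. If a soliton is split by $\Pi$, then $(OC_\pm,O\ell,\mu)$ has the same transverse part. By Proposition~\ref{prop:decouple} it is again a soliton, \emph{with the same field $K$}. Its Hermitian structure is the push-forward of $(I,g)$ by the automorphism $X\mapsto\pi(OX_+)$ of $TM$. If $\Pi$ splits both structures of a GKRS, the result is a GKRS.

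\begin{lem}\label{lem:positive}
On a compact non-K\"ahler soliton with $c_1=0$ we have $K=A+B$, with $A\in\zz_+$ and $B\in\pp_-$. The symmetry $\bK:=A_++B_-$ satisfies
\[
\langle\bK,\bK\rangle=|A|^2-|B|^2=\tfrac\lambda4>0 .
\]
On a GKRS with $c_1(I)=c_1(J)=0$, both $K_I$ and $K_J$ lie in $\zz_++\zz_-$, and the corresponding symmetries satisfy $\langle\bK_J,\bK_J\rangle=-\lambda/4$ and $\langle\bK_I,\bK_J\rangle=0$.
\end{lem}

\begin{proof}
By \eqref{eq:rho}, $\iota_KH$ is exact. Proposition~\ref{prop:split} gives $K=A+B$ with $A\in\pp_+$ and $B\in\pp_-$. Since $K$ and $B$ are holomorphic, so is $A$. Let $\Pi$ be given by \eqref{eq:Pi}, with $\fa_+=\zz_+$ and $\fa_-=\R B$. Then $\bK\in\Pi$, while $\bk\perp\Pi$ by Proposition~\ref{prop:decouple}. The difference $\bK-\bk$ is a $1$-form, hence isotropic. So $\langle\bK,\bK\rangle=-\langle\bk,\bk\rangle=\lambda/4$, by Lemma~\ref{lem:gram}.

On a GKRS, $K_I$ and $K_J$ preserve both complex structures, $\pp_-$ preserves $I$, and $\pp_+$ preserves $J$. So all four components lie in $\zz_\pm$. Take $\fa_\pm=\zz_\pm$. The same argument shows that the Gram matrix of $(\bK_I,\bK_J)$ is minus that of $(\bk_I,\bk_J)$.
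\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
(1) Here $K\in\zz_+$, and $K\ne0$ because $\lambda>0$. Take $\fa_+=\zz_+$ and $\fa_-=\R Z$. Let $O$ be the hyperbolic rotation of the plane $\spn\{K_+,Z_-\}$ with
\[
OK_+=\cosh|Z|\;K_++\frac{\sinh|Z|}{|Z|}\,|K|\,Z_- ,
\]
extended by the identity on the orthogonal complement. Then $\pi(OX_+)=\Phi_ZX$, and the claim follows.

(2) Write $K=A+B$ as in Lemma~\ref{lem:positive}. If $B=0$, the soliton is BHE by \eqref{eq:rho}. Otherwise, since $|A|>|B|$, a unique hyperbolic rotation $O$ of $\spn\{A_+,B_-\}$ sends $A_+$ to a positive multiple of $\bK$. The transformed soliton has the same field $K=\pi\bK$, and now $\bK\in O\Pi_+$. By Proposition~\ref{prop:decouple}(4), $K$ is parallel for the new Bismut connection. So the new structure is BHE, by \eqref{eq:rho}. The field $\pi(OB_-)$ is parallel for the new connection $\nabla^-$. Hence $O^{-1}$ is a rotation as in (1), with $Z$ a multiple of $\pi(OB_-)$.

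If $b_1=0$, the decomposition $K=A+B$ is unique. Suppose that the soliton is obtained as in (1). Then $A_+$ and $B_-$ are the components, in the new splitting, of the section $K_+$ of the BHE structure. So they determine the plane and the rotation used in (1).

(3) Take $\fa_\pm=\zz_\pm$. By Lemma~\ref{lem:positive}, there is an orthogonal decomposition $\Pi=\Pi'_+\oplus\Pi'_-$ into definite subspaces with $\bK_I\in\Pi'_+$ and $\bK_J\in\Pi'_-$. The identity component of $\mathrm O(\Pi)$ acts transitively on such decompositions into definite subspaces. Choose a path $O_t$ from the identity with $O_1\Pi_\pm=\Pi'_\pm$. It gives a path of GKRS, at the end of which $\nabla^+K_I=\nabla^-K_J=0$.
\end{proof}

\begin{prop}\label{prop:question}
Every compact non-K\"ahler GKBHE manifold with $b_1=0$ carries generalized K\"ahler structures with $\rho_I=0$ and $\rho_J\neq0$. This applies to $\SU(2)\times\SU(2)$ with left- and right-invariant complex structures.
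\end{prop}

\begin{proof}
Take $\fa_\pm=\zz_\pm$, and apply a nontrivial hyperbolic rotation $O$ of $\spn\{(V_I)_+,(K_J)_-\}$. It fixes $(K_I)_+$, so the new structure has $\rho_I=0$. On the other hand, $(K_J)_-$ has a nonzero component in $O\Pi_+$. So for the new structure $K_J=A+B$, with $0\neq A\in\pp_+$ and $B\in\pp_-$. Then $\rho_J=2\nabla^-A^\flat$, which is nonzero because $\pp_+\cap\pp_-=0$.
\end{proof}

\section{The general case and the converse construction}\label{sec:lift}

\subsection{Reduction}

\begin{prop}\label{prop:reduce}
Let $p:\tilde M\to M$ be a principal $\T^2$-bundle, with twisting forms $p^*H$ and $H$. Let $\Pi$ be a four-dimensional admissible space on $\tilde M$ which contains the space $\mathfrak u$ of fundamental vector fields. Fix a decomposition $\Pi=\Pi_+\oplus\Pi_-$ into definite planes and an orthogonal complex structure on $\Pi_+$.

Then the structures on $\tilde M$ split in this way correspond bijectively to the structures on $M$ invariant under $p_*\pi\Pi$. One is a soliton if and only if the other is. In that case $\tilde\bk$ is the lift of $\bk$ to $\Pi^\perp$.
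\end{prop}

\begin{proof}
Since $\mathfrak u$ is maximal isotropic in $\Pi$, we have $\mathfrak u^\perp=\Pi^\perp\oplus\mathfrak u$. Hence $\tilde X+p^*\xi\mapsto p_*\tilde X+\xi$ is a fibrewise isometry from $\Pi^\perp$ to $E$. It identifies invariant sections, and it preserves their brackets because the twisting form is a pull-back. It also preserves their divergences, if $\tilde\mu$ is the product of $\mu$ with the Haar measure of the fibres. So it identifies transverse parts on $\tilde M$ with invariant structures on $M$. The conditions of Proposition~\ref{prop:decouple} on $\tilde M$ become those of Lemma~\ref{lem:k} on $M$.
\end{proof}

Let $\tilde M$ be a compact soliton. Take a complex line $\fa_+\subset\zz_+$, an abelian plane $\fa_-\subset\pp_-$, and an isometry $\varphi:\fa_+\to\fa_-$. For a GKRS we require $\fa_-$ to be a complex line in $\zz_-$. Assume that the fields $X-\varphi X$ generate a free action of $\T^2$, and define $\Pi$ by \eqref{eq:Pi}.

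The symmetries $X_+-(\varphi X)_-$ form an isotropic plane in $\Pi$. Write a basis of it as $U_a+\xi_a$. Since $\xi_a(U_b)$ is skew, there is an invariant $2$-form $b$ with $\iota_{U_a}b=\xi_a$. After the corresponding transformation of $E$, the plane consists of the fundamental vector fields, and the twisting form $H+db$ is basic (cf.~\cite{BCG}). Thus Proposition~\ref{prop:reduce} applies.

\begin{defn}\label{def:reduction}
The resulting structure on $\tilde M/\T^2$ is called a \emph{reduction} of $\tilde M$.
\end{defn}

\subsection{The canonical torus bundle}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (3) is Proposition~\ref{prop:reduce}, applied to $I$ and, in the generalized K\"ahler case, also to $J$.

We prove (1) and (2) together. Let $\tilde M$ be $P_I\times S^1$ or $P_I\times_MP_J$, with fundamental fields $U_1,U_2$. We omit pull-backs. A unitary frame of $\ell$ gives a fibre coordinate $\tau$ on $P_I$, in which the Bismut connection form is $\vartheta_I=d\tau+\A_I$. The natural lift $\tilde K_I$ of $K_I$ preserves $\vartheta_I$, and $d\vartheta_I=\rho_I$. By \eqref{eq:rho},
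\[
\bx:=\tilde K_I+K_I^\flat-\vartheta_I
\]
is a globally defined symmetry on $\tilde M$. Let $\sigma$ be the coordinate on the second circle, and define a second symmetry by
\[
\by:=\tfrac\lambda4U_2+d\sigma\quad\text{in case (1)},\qquad
\by:=\tilde K_J-K_J^\flat+\vartheta_J\quad\text{in case (2)}.
\]
The lifted fields preserve $K_I^\flat$, $K_J^\flat$ and the connection forms, and they commute. Hence $\bx,\by,U_1,U_2$ commute, and their vector parts are Killing for the bundle metric defined by the connection forms.

In invariant frames, $\bx=\bk_I-d\tau$, and in case (2) $\by=\bk_J+d\sigma$. By Lemma~\ref{lem:gram}, the only nonzero pairings among the four symmetries are
\[
\langle\bx,\bx\rangle=-\tfrac\lambda4,\qquad\langle\bx,U_1\rangle=-\tfrac12,\qquad
\langle\by,\by\rangle=\tfrac\lambda4,\qquad\langle\by,U_2\rangle=\tfrac12 .
\]
So they span an admissible space $\Pi$. Set $\bx'=\bx-\frac\lambda2U_1$ and $\by'=\by-\frac\lambda2U_2$. The sections $\bx',\by,\bx,\by'$ are mutually orthogonal, with squares $\frac\lambda4,\frac\lambda4,-\frac\lambda4,-\frac\lambda4$. Since $\lambda>0$, we may choose
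\[
\Pi_+=\spn\{\by,\bx'\},\quad I\by=\bx',\qquad\Pi_-=\spn\{\bx,\by'\},\quad J\bx=\by' .
\]
Proposition~\ref{prop:reduce} now gives a soliton on $\tilde M$, which is a GKRS in case (2).

The lift of $\bk_I$ to $\Pi^\perp$ is $\bk_I-\frac\lambda2U_1$, because this section is orthogonal to $\bx,\by,U_1,U_2$. So the soliton field of $I$ on $\tilde M$ is $\pi\bx'$. As $\bx'\in\Pi_+$, this field is $\nabla^+$-parallel, and $\tilde M$ is BHE. In case (2), the soliton field of $J$ is likewise $\pi\by'$, which is $\nabla^-$-parallel. Thus $\tilde M$ is GKBHE.

By construction, $M$ is the reduction of $\tilde M$ for $\fa_\pm=\pi\Pi_\pm$, $\varphi(\pi\bx')=\pi\bx$ and $\varphi(\pi\by)=\pi\by'$. In case (2), the canonical fields of $\tilde M$ are $V_I=\pi\by$ and $V_J=\pi\bx$. Hence $\frac\lambda2U_1=V_J-IV_I$ and $\frac\lambda2U_2=V_I-JV_J$.
\end{proof}

\begin{ex}\label{ex:c1}
Give $\tilde M=\SU(2)\times\SU(2)\times\T^2$ a bi-invariant metric, with spheres of equal radius. Choose $H$ so that $\pp_+$ and $\pp_-$ consist of the left- and right-invariant fields. Let $A$ be the left-invariant field of $\mathrm{diag}(i,-i)$ on the first factor, and $B$ the right-invariant field of the same matrix on the second factor. Let $Q$ be a field of the same length generating a circle in $\T^2$. Choose Samelson complex structures for the diagonal torus, with $I$ left-invariant, $J$ right-invariant and $IA=JB=Q$. This is a GKBHE structure.

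Set $\varphi(A)=B$ and $\varphi(Q)=-Q$. The fields $A-B$ and $2Q$ generate a free torus action, with quotient $M=S^2\times S^3\times S^1$. So $M$ carries a GKRS. The pull-back of $T^{1,0}M$ is $\ell^0$. It is trivialized by two left-invariant root vectors and one Cartan vector, on which $A-B$ has weights $\pm2,0,0$. Thus $c_1(M,I)$ is a nonzero multiple of the Euler class of $S^3\times S^3\to S^2\times S^3$, and it does not vanish.
\end{ex}

\section{Parallel holomorphic vector fields}\label{sec:parallel}

In this section $(M,I,g,f)$ is a compact non-K\"ahler soliton. We first produce a Bismut-parallel $(0,q)$-form with $q>0$, and then extract a vector field from it.

\subsection{Parallel forms}

\begin{lem}\label{lem:index}
For some odd $q$, the group $H^{0,q}(M)$ contains a nonzero $K$-invariant class.
\end{lem}

\begin{proof}
Let $\chi_t(L)$ be the Lefschetz number of the flow of $K$ on $H^*(M,L)$, and let $\kappa$ be the canonical bundle. The flow lies in a compact torus of holomorphic isometries. By the rigidity of the Todd genus \cite{Kos}, $\chi_t(\mathcal O)=\chi(M,\mathcal O)$ for all $t$. By Serre duality, $\chi_t(\kappa)=(-1)^n\chi(M,\mathcal O)$.

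Let $F$ be a component of the zero set of $K$. By \eqref{eq:rho}, $\rho$ restricts to zero on $F$, so $c_1(\kappa|_F)=0$. By \eqref{eq:lambda}, the complex trace of $\nabla K$ along $F$ is $\frac i2\dv V=-\frac{i\lambda}4$, \emph{independently of $F$}. The holomorphic Lefschetz formula \cite{AS} therefore gives $\chi_t(\kappa)=e^{\pm i\lambda t/4}\chi_t(\mathcal O)$ for generic $t$, with a fixed sign. Since $\lambda\neq0$, we obtain $\chi_t(\mathcal O)\equiv0$. In particular, the alternating sum of the dimensions of the $K$-invariant parts of $H^{0,q}(M)$ is zero. The term $q=0$ contributes $1$.
\end{proof}

Let $\Box=\bar\partial\bar\partial^*+\bar\partial^*\bar\partial$ and $D=(\nabla^+)^*\nabla^+$, with adjoints taken with respect to $\mu$.

\begin{lem}\label{lem:bochner}
On $(0,q)$-forms, $2\Box=D-2i\Lie_K$. Hence a $K$-invariant $(0,q)$-form is harmonic if and only if it is $\nabla^+$-parallel. Moreover, every $K$-invariant element of $\pp_+$ lies in $\zz_+$.
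\end{lem}

\begin{proof}
We use Bismut's Lichnerowicz formula (\cite{Bis}; see also \cite[Theorem~1.4.7]{MM}) for the trivial line bundle with metric $e^{-f}$. As $dH=0$, it writes $2\Box$ as the sum of three terms: the Laplacian of a connection which differs from $\nabla^+$ by a scalar $1$-form, Clifford multiplication by a $2$-form, and a function. Thus $2\Box=D+\nabla^+_Y+\Psi$, for a complex vector field $Y$ and an endomorphism $\Psi$. Since $\Psi$ preserves degrees, only the $(1,1)$-part of the $2$-form contributes. So $\Psi$ is a derivation plus a scalar.

For a function $\phi$, Equation \eqref{eq:trace} with $Y=\grad\phi$ gives
\[
2\Box\phi=D\phi+i\dv_\mu(I\grad\phi)=D\phi-2iK\phi .
\]
Hence $Y=-2iK$, and $\Psi':=2\Box-D+2i\Lie_K$ is a derivation of order zero. Expanding $\nabla^+$ and using Bochner's formula, we find
\[
D\,d\phi=d\,D\phi-\bigl(\Ric+\nabla^2f-\tfrac14H^2\bigr)(\cdot,\grad\phi)-\tfrac12\bigl(d^*H+\iota_{\grad f}H\bigr)(\cdot,\grad\phi)=d\,D\phi .
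\]
Since $D$ preserves types, $D\bar\partial\phi=\bar\partial D\phi$. The operators $\Box$ and $\Lie_K$ also commute with $\bar\partial$. So $\Psi'\bar\partial\phi=0$ for all $\phi$, and $\Psi'=0$.

Finally, let $X\in\pp_+$ be $K$-invariant. The $(0,1)$-part of $X^\flat$ is harmonic, so $\iota_XH=dX^\flat$ has type $(1,1)$.
\end{proof}

\subsection{From forms to vector fields}

\begin{lem}\label{lem:W}
Assume that $\zz_+=0$. Then there is a nonzero $I$-invariant $\nabla^+$-parallel subbundle $W\subset TM$ such that $H(W,W,\cdot)=0$ and $\iota_wH$ has type $(1,1)$ for all $w\in W$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:index} and~\ref{lem:bochner}, there is a parallel $K$-invariant $(0,q)$-form $\psi\neq0$ with $q\geq1$. Define a real $(1,1)$-form $\nu=g(N\cdot,\cdot)$ by $\nu(X,IX)=|\iota_X\psi|^2$. It is parallel, $K$-invariant, semipositive and nonzero. For $\Lambda\in\mathfrak u(n)$, the product $(\nu,\Lambda)$ is a fixed multiple of the Hermitian product of $\Lambda\cdot\psi$ with $\psi$. So $\nu$ is orthogonal to the stabilizer of $\psi$. We use this twice.

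First, $R^+(X,Z)$ annihilates $\psi$. By Lemma~\ref{lem:nu}, $d_f^*\nu$ is parallel. It is also $K$-invariant, so $d_f^*\nu=0$ by Lemma~\ref{lem:bochner}. Second, $\nabla^-K$ annihilates $\psi$, by \eqref{eq:lie}. So $(dK^\flat+\iota_KH,\nu)=0$, and integration gives $\int(\iota_KH,\nu)=0$.

Let $\nu'=g(N'\cdot,\cdot)$ be either $\omega$ or $\nu$. By \eqref{eq:nablanu},
\[
\bigl(H,d_f^*(\nu\wedge\nu')\bigr)=\bigl(H,d_f^*\nu\wedge\nu'+d_f^*\nu'\wedge\nu\bigr)-S,\qquad
S:=\sum H(Ne_a,N'e_b,e_c)H_{abc}.
\]
The left side has integral zero, because $dH=0$. So does the first term on the right, by the previous paragraph and $d_f^*\omega=-2K^\flat$. Thus $\int S=0$.

Take a unitary frame of $T^{1,0}M$ in which $\nu$ and $\nu'$ have eigenvalues $\nu_j$ and $\nu'_j$. Since $H$ has type $(2,1)+(1,2)$,
\[
S=2\sum_{i<j,\;k}\bigl(\nu_k(\nu'_i+\nu'_j)+\nu'_k(\nu_i+\nu_j)-\nu_i\nu'_j-\nu_j\nu'_i\bigr)|H_{ij\bar k}|^2 .
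\]
For $\nu'=\omega$ the coefficient is $2\nu_k$. So $H_{ij\bar k}=0$ whenever $\nu_k>0$. For $\nu'=\nu$ the remaining coefficients are $-2\nu_i\nu_j$. So $H_{ij\bar k}=0$ also whenever $\nu_i,\nu_j>0$. The image $W$ of $N$ has the required properties.
\end{proof}

\begin{lem}\label{lem:Wsplit}
If $\zz_+=0$ and $M$ is simply connected, then $\iota_wH=0$ for all $w\in W$.
\end{lem}

\begin{proof}
Let $w,w'$ denote sections of $W$, and $x,y$ sections of $W^\perp$. Let $T(X,Y)=H(X,Y,\cdot)^\sharp$ be the torsion. We have $T(w,w')=0$ and $T(x,w)\in W^\perp$. In particular $W$ is integrable. Since $W$ is parallel, $(\nabla^+_XH)(x,w,w')=0$, and \eqref{eq:bianchi} gives
\begin{equation}\label{eq:RW}
R^+(X,x)|_W=0\qquad\text{for all }X .
\end{equation}

Call $x$ projectable if $[x,w]\in W$ for all $w$. Such sections span $W^\perp$ locally, and they satisfy $\nabla^+_xw=[x,w]$. For projectable $x,y$, write $[x,y]=z-s$, where $z\in W^\perp$ is projectable and $s$ is the $W$-component of $T(x,y)$. Then
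\[
0=R^+(x,y)w=[[x,y],w]-[z,w]+\nabla^+_sw=\nabla^+_ws .
\]

Let $\mathcal S$ be the space of local sections of $W$ which are parallel along the leaves of $W$. We have just shown that $s\in\mathcal S$. By \eqref{eq:RW}, the curvature annihilates $\mathcal S$, and $\nabla^+_x$ preserves $\mathcal S$ for projectable $x$. So the $C^\infty$-module generated by $\mathcal S$ is $\nabla^+$-invariant. Hence all covariant derivatives of $R^+$ annihilate $s$.

Solutions of \eqref{eq:soliton} are real analytic by elliptic regularity. These derivatives therefore span the holonomy algebra \cite[Chapter~II, Section~10]{KN}. As $M$ is simply connected, each value $s(p)$ extends to a parallel section of $W$. This section is holomorphic, by Lemma~\ref{lem:W}, so it vanishes. Thus $H(x,y,w)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We have $\Ric+\nabla^2f\geq0$. By the splitting theorem \cite[Theorem~6.6]{WW}, the universal cover is isometric to $\R^k\times N$, with $N$ compact and $f$ constant along $\R^k$, and a finite cover of $M$ has $b_1=k$. If $k>0$, Proposition~\ref{prop:split} gives a nonzero element of $\pp_+\cap\pp_-\subset\zz_+$ on this cover.

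If $k=0$, we may assume that $M$ is simply connected. We prove $\zz_+\ne0$ by induction on $n$. Suppose that $\zz_+=0$. By Lemma~\ref{lem:Wsplit}, $W$ is Levi-Civita parallel. So $M=Y\times X$ isometrically, with $TY=W$. The closed form $H$ is pulled back from $X$, and the parallel tensor $I$ is a product. Therefore $X$ is a compact, simply connected, non-K\"ahler soliton of smaller dimension. By induction it has a nonzero parallel holomorphic field, which is a contradiction.

A nonzero element of $\zz_+$ spans a parallel complex line and has no zeros. The Chern numbers then vanish by Bott's theorem \cite{Bott}.
\end{proof}

\section{Generalized K\"ahler--Ricci soliton threefolds}\label{sec:three}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Write the universal cover as $\R^k\times N$, as above.

Suppose first that $k=0$, and pass to $N$. By the proof of Theorem~\ref{thm:C}, both $\zz_+$ and $\zz_-$ are nonzero. They have even dimension and $\zz_+\cap\zz_-=0$. So $\zz_+\oplus\zz_-$ is an abelian algebra of Killing fields, of dimension at least four, which commutes with $K_I$ and $K_J$. A torus acting effectively on a closed simply connected $6$-manifold has dimension at most four. Indeed, an action of cohomogeneity at most one would force $b_1>0$. Hence $\zz_+\oplus\zz_-$ generates a $\T^4$ and contains $K_I$ and $K_J$.

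Then $\iota_{K_I}H$ and $\iota_{K_J}H$ are exact, so $c_1(I)=c_1(J)=0$ by \eqref{eq:rho}. This also holds on $M$, and Theorem~\ref{thm:A}(3) applies. The resulting GKBHE structure has horizontal rank two. Indeed, by \cite{Bri}, rank zero forces the K\"ahler condition and rank one forces a Levi-Civita parallel vector field. Since $H^2(N,\mathbb Z)$ is torsion-free, $N$ is spin. By Oh's theorem \cite{Oh}, a closed simply connected spin $6$-manifold with an effective $\T^4$-action is one of the stated connected sums. This proves (2).

Now let $k>0$, and let $P$ be a constant field on $\R^k$. By \eqref{eq:soliton}, $\iota_PH=0$. So $(g,H,f)$ restricts to a solution of \eqref{eq:soliton} on $N$. As $H\neq0$ and $d_f^*H=0$, we have $b_3(N)>0$, and therefore $k\in\{1,3\}$. The fields $K_I,K_J$ commute with $P$, and they are orthogonal to $P$ by \eqref{eq:trace}. So they are Killing fields of $N$.

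If $K_I\in\pp_+(N)+\pp_-(N)$, then the decomposition $K_I=A+B$ is unique, and hence invariant under deck transformations. In this case $\rho_I=2dB^\flat$ is exact on $M$. The same holds for $J$. If both fields decompose, Theorem~\ref{thm:A}(3) applies. By Proposition~\ref{prop:split}, this is always so when $k=3$, since then $b_2(N)=0$.

There remains the case where $k=1$ and, say, $K_I\notin\pp_+(N)+\pp_-(N)$. The fields $IP\in\pp_+(N)$ and $JP\in\pp_-(N)$ are linearly independent, because $b_1(N)=0$. They commute, and they preserve $I$, hence also $K_I$. Thus $IP$, $JP$ and $K_I$ generate a torus of dimension at least three acting effectively on $N$.
\end{proof}

\end{document}
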